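\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\def\e{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Bias of $L_{\alpha}(x)$ without an Explicit Formula]{The Bias of Weighted Sums of the Liouville Function without an Explicit Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Assuming the Riemann hypothesis, the Linear Independence hypothesis, and the moment bound $J_{-1}(T) \ll T$, Humphries showed that for $0 \leq \alpha < 1/2$ the set on which $\sum_{n \leq x} \lambda(n)/n^{\alpha}$ is nonpositive has a logarithmic density in $[1/2,1)$, and that this density tends to $1$ as $\alpha \to 1/2$. We give a short proof that needs no explicit formula, no double sums over zeroes, no Bessel functions, and no large deviation estimates. It rests on Plancherel's theorem and one elementary lower bound for $|\zeta(s)|$ between consecutive zeroes. The same argument shows that the density is strictly greater than $1/2$, and recovers the theorem of Humphries for $\alpha = 1/2$.
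\end{abstract}

\maketitle

\section{Introduction}

The Liouville function is $\lambda(n) = (-1)^{\Omega(n)}$, where $\Omega(n)$ counts the prime factors of $n$ with multiplicity. It is tied to the Riemann zeta function by the identity
\begin{equation}\label{Dirichlet}
\sum_{n=1}^{\infty} \frac{\lambda(n)}{n^s} = \frac{\zeta(2s)}{\zeta(s)}, \qquad \Re(s) > 1.
\end{equation}
P\'{o}lya \cite{Polya} asked whether $\sum_{n \leq x} \lambda(n) \leq 0$ for every $x \geq 2$, which would imply the Riemann hypothesis (RH). Ingham \cite{Ingham} found that it would also contradict the Linear Independence hypothesis (LI), according to which the positive ordinates of the zeroes of $\zeta(s)$ are linearly independent over $\Q$, and Haselgrove \cite{Haselgrove} then proved that the inequality fails. Mossinghoff and Trudgian \cite{MT} took up the same question for the weighted sums
\[L_{\alpha}(x) = \sum_{n \leq x} \frac{\lambda(n)}{n^{\alpha}}.\]

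To measure how often these sums are nonpositive, put
\[P_{\alpha} = \{x \geq 1 : L_{\alpha}(x) \leq 0\}, \qquad \delta(P) = \lim_{X \to \infty} \frac{1}{\log X} \int_{P \cap [1,X]} \frac{dx}{x}.\]
When the limit exists, it is called the logarithmic density of $P$. Besides RH and LI, we shall use the conjectural bound
\[J_{-1}(T) = \sum_{0 < \gamma < T} \frac{1}{|\zeta'(\rho)|^2} \ll T,\]
where $\rho = 1/2 + i\gamma$ runs over the nontrivial zeroes. This bound is understood to include the assertion that the zeroes are simple. Our purpose is to give a simple proof of the main theorem of \cite{Humphries}.

\begin{theorem}[cf.\ Humphries {\cite[Theorem 1.5]{Humphries}}]\label{main}
Assume RH, LI, and $J_{-1}(T) \ll T$. For each $0 \leq \alpha < 1/2$ the density $\delta(P_{\alpha})$ exists and satisfies
\[1/2 < \delta(P_{\alpha}) < 1.\]
In addition, $1 - \delta(P_{\alpha}) \ll (1 - 2\alpha)^2$, so that $\delta(P_{\alpha}) \to 1$ as $\alpha \to 1/2^{-}$.
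\end{theorem}

The lower bound proved in \cite{Humphries} is $\delta(P_{\alpha}) \geq 1/2$, and strict inequality is left open there. We also recover the companion result at the endpoint, where LI is not needed.

\begin{theorem}[Humphries {\cite[Theorem 1.6]{Humphries}}]\label{endpoint}
If RH holds and $J_{-1}(T) \ll T$, then $\delta(P_{1/2}) = 1$.
\end{theorem}

The proof in \cite{Humphries} follows Rubinstein and Sarnak \cite{RS} and Ng \cite{Ng}, and has three stages. The first is a truncated explicit formula for $L_{\alpha}(x)$, which requires Perron's formula and bounds for $1/\zeta(s)$ on specially chosen lines across the critical strip. The second is a mean-square bound for the tail of the sum over zeroes, which requires estimating a double sum over zeroes. The third is an analysis of the limiting distribution through a product of Bessel functions, a large deviation theorem of Montgomery, and known lower bounds for two discrete moments of $1/\zeta'(\rho)$. Akbary, Ng, and Shahabi \cite{ANS} turned the second stage into a general theorem, and Ng \cite{Ng25} improved it using an idea of Meng \cite{Meng}. Those theorems still take a truncated explicit formula as their input.

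We dispense with the first two stages. Under RH, the Hadamard product bounds $|\zeta(s)|$ from below between two consecutive zeroes in terms of $|\zeta'|$ at those two zeroes alone (Lemma \ref{gap}). We use this inequality twice. To the right of the critical line, together with Plancherel's theorem, it approximates the normalised sum in mean square by trigonometric polynomials. On the critical line, together with H\"{o}lder's inequality, it shows that the coefficients of these polynomials are not absolutely summable. The third stage then needs only elementary probability. No result of \cite{Humphries} is used, and the textbook estimates for $\zeta(s)$ that we need are listed at the start of Section \ref{sectionEstimates}.

Several of the ingredients have been used before. The concavity behind Lemma \ref{gap} is classical; see \cite[\S 8.3]{Edwards}. The device of dividing two consecutive zeroes out of the $\xi$-function before applying it appears in a recent preprint of Sun \cite{Sun} on a zero-counting problem. The probabilistic steps are standard. The passage from mean-square approximation to a limiting distribution is as in \cite{RS,ANS}, absolute continuity is read off from the random series as in \cite{Lamzouri}, and the argument for full support is of the kind found in \cite{JW,MN}. Humphries himself observes that Chebyshev's inequality suffices for the limit $\alpha \to 1/2^{-}$. Our contribution is the use of Lemma \ref{gap} in Sections \ref{sectionSums} and \ref{sectionApproximation}.

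\section{Estimates on the Riemann Zeta Function}
\label{sectionEstimates}

From now on we assume RH and $J_{-1}(T) \ll T$, we let $0 \leq \alpha \leq 1/2$, and we write $s = \sigma + it$. Implied constants are independent of all parameters, including $\alpha$, unless a subscript indicates otherwise. The zeroes in the upper half-plane are $\rho_n = 1/2 + i\gamma_n$ with $14 < \gamma_1 < \gamma_2 < \cdots$, and we set
\[g_n = \gamma_{n+1} - \gamma_n, \qquad m_n = \max\left\{\frac{1}{|\zeta'(\rho_n)|}, \frac{1}{|\zeta'(\rho_{n+1})|}\right\}.\]
The gaps $g_n$ are bounded, by the Riemann--von Mangoldt formula \cite[Theorem 9.4]{Titchmarsh}. Let $\xi(s) = H(s)\zeta(s)$ with $H(s) = \frac{1}{2} s(s-1) \pi^{-s/2} \Gamma(s/2)$. Under RH, the Hadamard product \cite[\S 2.12]{Titchmarsh} takes the form
\begin{equation}\label{Hadamard}
\xi(1/2 + s) = \xi(1/2) \prod_{n=1}^{\infty} \left(1 + \frac{s^2}{\gamma_n^2}\right),
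\end{equation}
and Stirling's formula gives
\begin{equation}\label{Stirling}
|H(1/2 + s)| \asymp t^{7/4 + \sigma/2} e^{-\pi t/4} \qquad (0 \leq \sigma \leq 1,\ t \geq 1).
\end{equation}
Finally, for $t, T \geq 10$ we have the classical bounds
\begin{gather}
\zeta(\sigma + it) \ll \log t \qquad (\sigma \geq 1), \label{upper}\\
\int_0^T |\zeta(1/2 + it)|^2 \, dt \ll T \log T, \label{HL}\\
1/\zeta(1 + it) \ll \log \log t. \label{lower}
\end{gather}
The first two are unconditional \cite[Theorems 3.5 and 7.3]{Titchmarsh}, and the third is Littlewood's consequence of RH \cite[\S\S 14.8--14.9]{Titchmarsh}.

\begin{lemma}\label{gap}
For $0 \leq \sigma \leq 1$ and $\gamma_n \leq t \leq \gamma_{n+1}$,
\[|\zeta(1/2 + s)| \gg \frac{|s - i\gamma_n| \, |s - i\gamma_{n+1}|}{\gamma_n^{\sigma/2} g_n m_n}.\]
\end{lemma}

\begin{proof}
By \eqref{Hadamard}, the entire function
\[Q(s) = \frac{\xi(1/2 + s)}{(s - i\gamma_n)(s - i\gamma_{n+1})}\]
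is a limit of polynomials $c \prod_k (s - iu_k)$ in which every $u_k$ is real and lies outside $[\gamma_n, \gamma_{n+1}]$. For each factor, $|s - iu_k| \geq |t - u_k|$, and $\log |t - u_k|$ is concave on $[\gamma_n, \gamma_{n+1}]$. A sum of concave functions is least at an endpoint, so in the limit
\[|Q(s)| \geq |Q(it)| \geq \min_{j \in \{n, n+1\}} |Q(i\gamma_j)| = \frac{1}{g_n} \min_{j \in \{n, n+1\}} |H(\rho_j) \zeta'(\rho_j)|.\]
Since $g_n \ll 1$, \eqref{Stirling} gives $|H(1/2 + s)| \asymp \gamma_n^{\sigma/2} |H(\rho_j)|$ for both values of $j$. Dividing by $|H(1/2+s)|$ completes the proof.
\end{proof}

\section{Sums over the Zeroes}
\label{sectionSums}

The coefficients of our trigonometric polynomials will be
\[r_n = \frac{\zeta(2\rho_n)}{(\rho_n - \alpha) \zeta'(\rho_n)}.\]
They are nonzero by \eqref{lower}. Note also that $|\rho_n - \alpha| \asymp \gamma_n$.

\begin{lemma}\label{sums}
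For $N \geq 1$,
\begin{equation}\label{msum}
\sum_{n \geq N} \frac{m_n^2}{\gamma_n^{5/4}} \ll \gamma_N^{-1/4}.
\end{equation}
Furthermore,
\begin{equation}\label{rsums}
\sum_{n=1}^{\infty} |r_n|^2 \ll 1, \qquad \sum_{n=1}^{\infty} |r_n| = \infty.
\end{equation}
\end{lemma}

\begin{proof}
The terms of \eqref{msum} with $T \leq \gamma_n < 2T$ contribute $\ll T^{-5/4} J_{-1}(2T + O(1)) \ll T^{-1/4}$, and we sum over $T = 2^k \gamma_N$ with $k \geq 0$. By \eqref{upper} we have $|r_n|^2 \ll m_n^2 \gamma_n^{-5/4}$, which gives the first part of \eqref{rsums}.

For the second part, Lemma \ref{gap} with $\sigma = 0$ shows that
\[\int_{\gamma_n}^{\gamma_{n+1}} |\zeta(1/2 + it)|^2 \, dt \gg \frac{1}{g_n^2 m_n^2} \int_0^{g_n} u^2 (g_n - u)^2 \, du \gg \frac{g_n^3}{m_n^2}.\]
Let $T$ be large, and let the following sums run over $T \leq \gamma_n < 2T$. As the gaps are bounded, H\"{o}lder's inequality and \eqref{HL} give
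\[T \ll \sum g_n \leq \left(\sum \frac{g_n^3}{m_n^2}\right)^{1/3} \left(\sum m_n\right)^{2/3} \ll (T \log T)^{1/3} \left(\sum m_n\right)^{2/3}.\]
Hence $\sum m_n \gg T/\sqrt{\log T}$, and so by \eqref{lower},
\[\sum \left(|r_n| + |r_{n+1}|\right) \gg \frac{1}{T \log \log T} \sum m_n \gg \frac{1}{\sqrt{\log T} \log \log T}.\]
The sum of the right-hand side over $T = 2^k$ diverges.
\end{proof}

Divergence results of this type are well known; see \cite{Ingham} and \cite[\S 14.27]{Titchmarsh}. Sharper lower bounds for sums of $1/|\zeta'(\rho)|$ are proved in \cite{GS,HLZ}, but we have no need of them.

\section{A Mean-Square Approximation to $L_{\alpha}(x)$}
\label{sectionApproximation}

For $y \geq 0$, let
\[f(y) = e^{-(1/2 - \alpha)y} L_{\alpha}(e^y).\]
Integrating term by term and using \eqref{Dirichlet}, we find that for $\sigma > 1/2$,
\begin{equation}\label{Laplace}
\int_0^{\infty} f(y) e^{-sy} \, dy = F(s), \qquad \text{where} \quad F(s) = \frac{\zeta(1 + 2s)}{(s + 1/2 - \alpha) \zeta(1/2 + s)}.
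\end{equation}
The only poles of $F$ with $\sigma \geq 0$ are at $0$ and $\pm i\gamma_n$. Those at $i\gamma_n$ and $-i\gamma_n$ are simple, with residues $r_n$ and $\overline{r_n}$. If $\alpha < 1/2$, the pole at $0$ is simple, with residue
\[\mu_{\alpha} = \frac{1}{(1 - 2\alpha) \zeta(1/2)},\]
and we put $p(y) = \mu_{\alpha}$. If $\alpha = 1/2$, the principal part at $0$ is $1/(2\zeta(1/2) s^2) + c/s$ for some real $c$, and we put $p(y) = y/(2\zeta(1/2)) + c$. In both cases, the Laplace transform $G_N(s)$ of
\[S_N(y) = p(y) + 2 \Re \sum_{n \leq N} r_n e^{i\gamma_n y}\]
is the sum of the principal parts of $F$ at $0, \pm i\gamma_1, \ldots, \pm i\gamma_N$. The remaining poles are controlled by the following estimate.

\begin{lemma}\label{tail}
For $N \geq 1$ and $0 < \sigma \leq 2/3$,
\[\sigma \int_{|t| \geq \gamma_N} |F(\sigma + it)|^2 \, dt \ll \gamma_N^{-1/4}.\]
\end{lemma}

\begin{proof}
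By symmetry we need only consider $t > 0$. Let $\gamma_n \leq t \leq \gamma_{n+1}$. Since $g_n \leq |s - i\gamma_n| + |s - i\gamma_{n+1}|$, Lemma \ref{gap} and \eqref{upper} give
\[|F(s)|^2 \ll \gamma_n^{\sigma - 2} (\log \gamma_n)^2 \, m_n^2 \left(\frac{1}{|s - i\gamma_n|^2} + \frac{1}{|s - i\gamma_{n+1}|^2}\right).\]
Here $\gamma_n^{\sigma - 2} (\log \gamma_n)^2 \ll \gamma_n^{-5/4}$, and each of the two fractions has integral $\pi/\sigma$ over $t \in \R$. The interval $[\gamma_n, \gamma_{n+1}]$ therefore contributes $\ll m_n^2 \gamma_n^{-5/4}$ to the left-hand side, and we conclude by \eqref{msum}.
\end{proof}

\begin{proposition}\label{approximation}
For $N \geq 1$,
\[\limsup_{Y \to \infty} \frac{1}{Y} \int_0^Y |f(y) - S_N(y)|^2 \, dy \ll \gamma_N^{-1/4}.\]
\end{proposition}

\begin{proof}
We first extend \eqref{Laplace} to $\sigma > 0$. The Paley--Wiener theorem \cite[Theorem 19.2]{Rudin} states that a holomorphic function on $\sigma > 0$ whose $L^2$ norms on vertical lines are uniformly bounded is the Laplace transform of a function in $L^2(0,\infty)$. It applies to $F(s + \eta)$ for each $\eta > 0$, by Lemma \ref{tail} and the trivial bound $|F(s)| \leq \zeta(7/6)/|s|$ for $\sigma \geq 2/3$. By \eqref{Laplace} and the uniqueness of Laplace transforms, the function that it produces is $f(y) e^{-\eta y}$. As $\eta$ is arbitrary, it follows that for every $\sigma > 0$ we have $f(y) e^{-\sigma y} \in L^1 \cap L^2$ and \eqref{Laplace} holds.

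Now let $Y \geq 2$ and $\sigma = 1/Y$. By Plancherel's theorem,
\begin{align*}
\frac{1}{Y} \int_0^Y |f(y) - S_N(y)|^2 \, dy & \leq e^2 \sigma \int_0^{\infty} |f(y) - S_N(y)|^2 e^{-2\sigma y} \, dy \\
& = \frac{e^2 \sigma}{2\pi} \int_{\R} |F(\sigma + it) - G_N(\sigma + it)|^2 \, dt.
\end{align*}
Put $T = (\gamma_N + \gamma_{N+1})/2$. The function $F - G_N$ has no poles in the closed rectangle $0 \leq \sigma \leq 1$, $|t| \leq T$, so it is bounded there. For $|t| \geq T$ we have $G_N(s) \ll_{N,\alpha} 1/|t|$, and Lemma \ref{tail} applies to $F$. The last expression is thus $O(\gamma_N^{-1/4}) + O_{N,\alpha}(\sigma)$, and we let $Y \to \infty$.
\end{proof}

\begin{remark}
Values of $\sigma$ away from $0$ were needed only to extend \eqref{Laplace}. That extension also follows from the classical consequence $L_{\alpha}(x) \ll_{\e} x^{1/2 - \alpha + \e}$ of RH. If one quotes this bound, then it suffices to assume $J_{-1}(T) \ll T^{2 - 3\kappa}$ for some $0 < \kappa \leq 1/3$, which is the range reached in \cite{Ng25}. One replaces the numbers $2/3$, $5/4$, and $1/4$ in \eqref{msum} and Lemma \ref{tail} by $\kappa$, $2 - 2\kappa$, and $\kappa$.
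\end{remark}

\section{The Limiting Logarithmic Distribution}

In this section and the next, we also assume LI and take $\alpha < 1/2$. Let $\theta_1, \theta_2, \ldots$ be independent random variables, uniformly distributed on $\R/2\pi\Z$, and put
\[X_N = \mu_{\alpha} + 2 \sum_{n \leq N} |r_n| \cos \theta_n.\]
By \eqref{rsums}, $X_N$ converges in mean square to a random variable $X$ with mean $\mu_{\alpha}$ and variance $2\sum_n |r_n|^2$.

\begin{lemma}\label{law}
The law of $X$ is absolutely continuous, is symmetric about $\mu_{\alpha}$, and gives positive mass to every nonempty open interval.
\end{lemma}

\begin{proof}
The variable $2|r_1| \cos \theta_1$ has a density and is independent of the rest of the series, so $X$ has a density. Replacing every $\theta_n$ by $\theta_n + \pi$ proves the symmetry.

Let $u \in \R$ and $\e > 0$. By \eqref{rsums}, we may choose $N$ such that
\[2 \sum_{n \leq N} |r_n| \geq |u - \mu_{\alpha}|, \qquad \E|X - X_N|^2 < \e^2.\]
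By the first condition, the continuous function $X_N$ of $(\theta_1, \ldots, \theta_N)$ takes the value $u$, so $\P(|X_N - u| < \e) > 0$. By the second, $\P(|X - X_N| < \e) > 0$. These two events are independent, and hence $\P(|X - u| < 2\e) > 0$.
\end{proof}

\begin{theorem}[cf.\ {\cite[Theorem 5.1]{Humphries}}]\label{distribution}
If $B \subset \R$ is a Borel set with Lebesgue-null boundary, then
\[\delta\left(\left\{x \geq 1 : L_{\alpha}(x)/x^{1/2 - \alpha} \in B\right\}\right) = \P(X \in B).\]
\end{theorem}

\begin{proof}
Let $\phi : \R \to \R$ be bounded and $1$-Lipschitz. By LI and the Kronecker--Weyl theorem, the line $y \mapsto (\gamma_n y + \arg r_n)_{n \leq N}$ is equidistributed in $(\R/2\pi\Z)^N$. The mean of $\phi(S_N(y))$ over $[0,Y]$ therefore tends to $\E\phi(X_N)$. By Proposition \ref{approximation} and the Cauchy--Schwarz inequality,
\[\limsup_{Y \to \infty} \left|\frac{1}{Y} \int_0^Y \phi(f(y)) \, dy - \E\phi(X)\right| \ll \gamma_N^{-1/8} + \E|X - X_N|.\]
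Letting $N \to \infty$ shows that the left-hand side is zero. By the portmanteau theorem \cite[Theorem 13.16]{Klenke}, convergence for all such $\phi$ implies convergence for the indicator function of any Borel set $B$ with $\P(X \in \partial B) = 0$. Our set $B$ has this property by Lemma \ref{law}, and it remains to substitute $x = e^y$.
\end{proof}

\section{Bounds on the Density of $P_{\alpha}$}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{distribution}, $\delta(P_{\alpha})$ exists and equals $\P(X \leq 0)$. Since $\zeta(1/2) < 0$, we have $\mu_{\alpha} < 0$. Lemma \ref{law} then gives
\[\delta(P_{\alpha}) = \frac{1}{2} + \P(\mu_{\alpha} < X \leq 0) > \frac{1}{2}, \qquad 1 - \delta(P_{\alpha}) = \P(X > 0) > 0.\]
Finally, the bound in \eqref{rsums} is uniform in $\alpha$, so Chebyshev's inequality yields
\[1 - \delta(P_{\alpha}) \leq \P\left(|X - \mu_{\alpha}| \geq |\mu_{\alpha}|\right) \leq \frac{2}{\mu_{\alpha}^2} \sum_{n=1}^{\infty} |r_n|^2 \ll (1 - 2\alpha)^2. \qedhere\]
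\end{proof}

\section{The Case $\alpha = 1/2$}

Proposition \ref{approximation} was proved without LI, and it includes the case $\alpha = 1/2$.

\begin{proof}[Proof of Theorem \ref{endpoint}]
Put $D(y) = L_{1/2}(e^y) - y/(2\zeta(1/2))$. This differs from $f(y) - S_1(y)$ by a bounded function, so Proposition \ref{approximation} gives $\int_0^Y D(y)^2 \, dy \ll Y$ for large $Y$. If $y \geq \sqrt{Y}$ and $L_{1/2}(e^y) > 0$, then $D(y)^2 \gg Y$, because $\zeta(1/2) < 0$. The set of $y \in [0,Y]$ with $L_{1/2}(e^y) > 0$ therefore has measure at most $\sqrt{Y} + O(1) = o(Y)$, and so $\delta(P_{1/2}) = 1$.
\end{proof}

\end{document}
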